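\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\B{\mathfrak B}
\newcommand{\var}[1]{#1\text{-}\mathrm{var}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{assumptionH}{Assumption (H)}
\numberwithin{equation}{section}

\begin{document}

\title[Nonlinear Young BSDEs from a single estimate]{Backward stochastic differential equations with nonlinear Young drivers: well-posedness from a single estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Song, Zhang and Zhang proved existence and uniqueness for multidimensional backward stochastic differential equations (BSDEs) containing a term $\int_t^T g(Y_r)\eta(dr,X_r)$, where $\eta$ is bounded and H\"older continuous in time and space. We give a short proof of their theorem. In exponentially weighted norms, the Picard map on the whole time interval satisfies a Lipschitz inequality whose constant involves only one of the two arguments. Existence and uniqueness both follow from this inequality, with no local solutions, no \emph{a priori} estimate and no concatenation. The proof also needs less smoothness of $g$.
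\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $T>0$, and let $W$ be a $d$-dimensional Brownian motion on $(\Omega,\mathcal F,\mathbb P)$ with augmented filtration $(\mathcal F_t)_{t\in[0,T]}$. This note concerns the BSDE
\begin{equation}\label{e:BSDE}
Y_t=\xi+\int_t^T f(r,Y_r,Z_r)\,dr+\int_t^T g(Y_r)\,\eta(dr,X_r)-\int_t^T Z_r\,dW_r,\qquad t\in[0,T],
\end{equation}
for an unknown $(Y,Z)$ with values in $\R^N\times\R^{N\times d}$. Here $X$ is a given continuous adapted process in $\R^d$, the coefficient $g$ maps $\R^N$ to $\R^{N\times M}$, and the driver $\eta:[0,T]\times\R^d\to\R^M$ is only H\"older continuous. The integral against $\eta$ is a pathwise limit of Riemann sums, namely the \emph{nonlinear Young integral} of Catellier-Gubinelli \cite{CG} and Hu-L\^e \cite{HuLe}.

The main theorem of Song-Zhang-Zhang \cite[Theorem~1]{SZZ} states that \eqref{e:BSDE} is well posed when $\eta$ and $\xi$ are bounded. We prove that theorem in full by a shorter argument (Theorem~\ref{thm:main} below).

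\subsection{Motivations and earlier work}

For $g=0$, Equation~\eqref{e:BSDE} was solved by Pardoux-Peng \cite{PP}. Rough drivers $\eta(t)$ without a space variable first appear in Diehl-Friz \cite{DF}. For Young drivers $\eta(t)$ and $N=1$, Diehl-Zhang \cite{DZ} gave a direct fixed-point proof, and introduced for this purpose the conditional $p$-variation norms that are used in \cite{SZZ} and here. Later work covers unbounded space-time drivers (Song-Zhang-Zhang \cite{SZZ2}), drivers with jumps (Becherer-Sun \cite{BS}), and an intrinsic theory for rough drivers (Friz-Song-Zhang-Zhang \cite{FSZZ}).

The proofs in \cite{DZ,SZZ,BS,FSZZ} share an obstacle. The map $y\mapsto g(y)$ is only locally Lipschitz in variation norms, so the Picard map contracts on intervals whose length depends on the size of the solution. They overcome it by combining local solutions with an \emph{a priori} bound. In \cite{SZZ} this takes four stages: an invariant ball on short intervals (Proposition~3.1 there), an \emph{a priori} bound by induction over those intervals (Lemma~3.2), a separate contraction estimate on a second family of short intervals (Proposition~3.2), and further inductions that join the local solutions and propagate uniqueness.

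We keep the solution space and the Picard map $\Phi$ of \cite{SZZ}, and replace the four stages by one inequality on $[0,T]$:
\begin{equation}\label{e:key}
\|\Phi(U)-\Phi(U')\|_\beta\le \frac{C_*}{\sqrt\beta}\,\big(1+\|U'\|_0\big)\,\|U-U'\|_\beta\qquad\text{for all }\beta>0.
\end{equation}
Here $U=(Y,Z)$ and $U'=(Y',Z')$ are arbitrary elements of the solution space, and $\|\cdot\|_\beta$ is its norm with the weight $e^{-\beta(T-t)}$. The theorem follows from \eqref{e:key} in a few lines. Three observations make this possible.

(i) The difference $g(Y)-g(Y')$ can be estimated through $Y-Y'$ and $Y'$ alone (Lemma~\ref{lem:g}), whereas the composition lemmas in \cite{DZ,SZZ} involve the variations of both $Y$ and $Y'$. This elementary change removes $U$ from the constant in \eqref{e:key}. The linear growth of $\Phi$ is then the case $U'=0$ and needs no proof of its own.

(ii) A large weight can take the place of a short interval. Exponential weights go back to Bielecki \cite{Bi} and are standard for Lipschitz BSDEs, see El Karoui-Peng-Quenez \cite{EPQ}. We use one weight to find an invariant ball and a larger one to obtain a contraction on it. This device comes from the work of Nualart-R\u a\c scanu \cite{NR} on forward Young equations. Here we show that it is compatible with conditional variation norms, by the tower property and a geometric series.

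(iii) The nonlinear integral is an ordinary Young integral against the deterministic path $t\mapsto\eta(t,\cdot)$ in a H\"older space. This point of view is known, see Galeati \cite[Appendix~A.2]{Ga}. It gives the bound that we need directly from Young's inequality, so the sewing argument of \cite[Appendix~B]{SZZ} is not required.

Section~\ref{sec:young} contains the two pathwise estimates behind (i) and (iii). Section~\ref{sec:BSDE} proves \eqref{e:key} and the theorem. Appendix~\ref{app} states the three classical results on which we rely and checks that the solution space is complete. No result of \cite{SZZ} is used.

\subsection{Notations}\label{sec:notations}

\begin{itemize}
\item {\it Parameters:} As in \cite{SZZ}, we fix
\[
p>2,\qquad k>1,\qquad \tau\in(\tfrac12,1],\qquad \lambda\in(0,1],\qquad\text{with }\ \tau+\frac\lambda p>1.
\]
Put $q:=p/\lambda$, so that $q\ge p$ and $\tau+1/q>1$. We write $A\lesssim A'$ if $A\le CA'$ for a constant $C$ that depends only on $p,k,\tau,\lambda,T$, the dimensions, and the constant $K$ in the hypotheses. In particular, $C$ never depends on $\beta$ or $\xi$.

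\smallskip
\item {\it Paths:} For a path $x$ in a normed space, $\|x\|_{\infty;[a,b]}:=\sup_{r\in[a,b]}|x_r|$ and
\[
\|x\|_{\var p;[a,b]}:=\sup_\pi\Big(\sum_{[u,v]\in\pi}|x_v-x_u|^p\Big)^{1/p},
\]
where $\pi$ runs over the partitions of $[a,b]$. The continuous paths of finite $p$-variation form the space $C^{\var p}$. This seminorm is nonincreasing in $p$. It is subadditive over adjacent intervals, as one sees by writing $x=x_{\cdot\wedge c}+x_{\cdot\vee c}-x_c$.

\smallskip
\item {\it The driver:} Let $C_b^\lambda$ be the Banach space of functions $\phi:\R^d\to\R^M$ with finite norm
\[
\|\phi\|_{C^\lambda_b}:=\sup_x|\phi(x)|+\sup_{x\ne x'}\frac{|\phi(x)-\phi(x')|}{|x-x'|^\lambda}.
\]
We set $\eta_t:=\eta(t,\cdot)-\eta(0,\cdot)$.

\smallskip
\item {\it Conditional norms:} With $\E_t:=\E[\,\cdot\,|\mathcal F_t]$, define for a random variable $\zeta$
\[
\rho_t(\zeta):=\big\|\E_t[|\zeta|^k]\big\|_{L^\infty(\Omega)}^{1/k}.
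\]
The functional $\rho_t$ is monotone in $|\zeta|$, and countably subadditive by the conditional Minkowski inequality. The tower property gives $\rho_s\le\rho_t$ for $s\le t$, and $\rho_0$ is the norm of $L^k(\Omega)$.

\smallskip
\item {\it The solution space:} A \emph{pair} $U=(Y,Z)$ consists of a continuous adapted process $Y$ in $\R^N$ and a progressively measurable process $Z$ in $\R^{N\times d}$, with the usual identification up to null sets. For $t\in[0,T]$ and $\beta\ge0$, set
\[
|U|_t:=|Y_T|+\|Y\|_{\var p;[t,T]}+\|Z\|_{L^2(t,T)},\qquad
\|U\|_\beta:=\sup_{t\in[0,T]}e^{-\beta(T-t)}\rho_t(|U|_t).
\]
Thus $|U|_t$ is a random variable and $\|U\|_\beta$ is a number. Let $\B$ be the space of pairs with $\|U\|_0<\infty$. It is a Banach space (Lemma~\ref{lem:complete}), and the norms $\|\cdot\|_\beta$ are all equivalent:
\begin{equation}\label{e:equiv}
\|U\|_\beta\le\|U\|_0\le e^{\beta T}\|U\|_\beta.
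\end{equation}
As observed in \cite{DZ}, such a norm controls $Y$ uniformly. Indeed, $Y_r$ is $\mathcal F_r$-measurable and $|Y_r|\le|U|_r$, so $|Y_r|\le\rho_r(|U|_r)$ a.s. By continuity of $Y$,
\begin{equation}\label{e:sup}
\|Y\|_{\infty;[t,T]}\le e^{\beta(T-t)}\|U\|_\beta\quad\text{a.s.}
\end{equation}
\end{itemize}

\section{Nonlinear Young integral and composition}\label{sec:young}

Both statements in this section are deterministic. All path norms are taken over one arbitrary interval $[a,b]\subset[0,T]$, which we omit from the notation.

\begin{proposition}\label{prop:young}
Suppose that
\begin{equation}\label{e:eta}
\|\eta_t-\eta_s\|_{C_b^\lambda}\le K|t-s|^\tau,\qquad s,t\in[0,T].
\end{equation}
Let $x\in C^{\var p}([0,T];\R^d)$ and $h\in C^{\var q}([0,T];\R^{N\times M})$. Then the limit over partitions $\pi$ of $[0,t]$
\[
I_t=\int_0^th_r\,\eta(dr,x_r):=\lim_{|\pi|\to0}\sum_{[u,v]\in\pi}h_u\big(\eta(v,x_u)-\eta(u,x_u)\big)
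\]
exists and is continuous in $t$, and
\begin{equation}\label{e:young}
\|I\|_{\var p}\lesssim(b-a)^\tau\Big(\|h\|_{\var q}+\|h\|_\infty\big(1+\|x\|_{\var p}\big)\Big).
\end{equation}
\end{proposition}

\begin{proof}
Define linear maps $\ell_r:C_b^\lambda\to\R^N$ by $\ell_r\phi:=h_r\phi(x_r)$. The sums above equal $\sum\ell_u(\eta_v-\eta_u)$, so they are the Riemann sums of $\int\ell_r\,d\eta_r$. In operator norm,
\[
\|\ell_u\|\le|h_u|,\qquad \|\ell_v-\ell_u\|\le|h_v-h_u|+|h_u|\,|x_v-x_u|^\lambda .
\]
Hence $\ell$ is continuous and, since $\lambda q=p$,
\[
\|\ell\|_{\var q}\le\|h\|_{\var q}+\|h\|_\infty\|x\|^\lambda_{\var p}.
\]
By \eqref{e:eta}, the $\frac1\tau$-variation of $t\mapsto\eta_t$ on $[a,b]$ is at most $K(b-a)^\tau$. As $\tau+1/q>1$, Young's theorem (F1) in Appendix~\ref{app} applies. It gives \eqref{e:young} because $p\ge1/\tau$ and $c^\lambda\le1+c$ for $c\ge0$.
\end{proof}

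In the next lemma, the path $y$ enters the right-hand sides only through $y-y'$.

\begin{lemma}\label{lem:g}
Suppose that $g\in C^1(\R^N;\R^{N\times M})$ satisfies
\begin{equation}\label{e:g}
|\nabla g(w)|\le K,\qquad|\nabla g(w)-\nabla g(w')|\le K|w-w'|^\lambda,\qquad w,w'\in\R^N.
\end{equation}
For $y,y'\in C^{\var p}([0,T];\R^N)$, put $\delta:=y-y'$ and $h:=g(y)-g(y')$. Then
\[
\|h\|_\infty\le K\|\delta\|_\infty,\qquad
\|h\|_{\var q}\le K\|\delta\|_{\var p}+K\|\delta\|_\infty\big(1+\|y'\|_{\var p}\big).
\]
\end{lemma}

\begin{proof}
The first bound holds because $g$ is $K$-Lipschitz. For the second, write
\[
h_v-h_u=g(y'_v+\delta_v)-g(y'_v+\delta_u)+\int_0^1\big(\nabla g(y'_v+\theta\delta_u)-\nabla g(y'_u+\theta\delta_u)\big)\delta_u\,d\theta .
\]
This gives $|h_v-h_u|\le K|\delta_v-\delta_u|+K|\delta_u|\,|y'_v-y'_u|^\lambda$. Therefore $\|h\|_{\var q}\le K\|\delta\|_{\var q}+K\|\delta\|_\infty\|y'\|_{\var p}^\lambda$, and the claim follows since $q\ge p$ and $\lambda\le 1$.
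\end{proof}

\section{BSDEs with bounded drivers}\label{sec:BSDE}

The following hypothesis is in force from now on.

\begin{assumptionH}
There is a constant $K>0$ with the following properties.
\begin{itemize}
\item[$(1)$] The driver $\eta$ satisfies \eqref{e:eta}. The process $X$ is continuous and adapted, and $\rho_t(\|X\|_{\var p;[t,T]})\le K$ for all $t\in[0,T]$.
\item[$(2)$] The function $f:\Omega\times[0,T]\times\R^N\times\R^{N\times d}\to\R^N$ is progressively measurable, with
\[
|f(r,0,0)|\le K,\qquad |f(r,y,z)-f(r,y',z')|\le K\big(|y-y'|+|z-z'|\big).
\]
The function $g$ satisfies \eqref{e:g} and $|g(0)|\le K$.
\item[$(3)$] The terminal value $\xi$ is $\mathcal F_T$-measurable and essentially bounded.
\end{itemize}
\end{assumptionH}

\begin{remark}\label{rem:same}
Assumption (H1) of \cite{SZZ} implies (H). The condition $\eta\in C^{\tau,\lambda}$ there gives \eqref{e:eta}, and $m_{p,k}(X;[0,T])<\infty$ is our condition on $X$. The hypotheses on $f$ and $\xi$ are the same. In \cite{SZZ}, $g$ is $C^2$ with bounded first and second derivatives, and this implies \eqref{e:g} because a bounded Lipschitz function is $\lambda$-H\"older. By \eqref{e:sup}, our space $\B$ is exactly the space $\B_{p,k}(0,T)$ of \cite{SZZ}.

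The suprema over $t$ are written as essential suprema in \cite{SZZ}, which makes no difference. If $\zeta_t$ is the $p$-variation on $[t,T]$ of a continuous process, or $\|Z\|_{L^2(t,T)}$, then $\zeta_s\uparrow\zeta_t$ as $s\downarrow t$. Hence $\rho_t(\zeta_t)=\lim_{s\downarrow t}\rho_t(\zeta_s)\le\liminf_{s\downarrow t}\rho_s(\zeta_s)$ for every $t<T$.
\end{remark}

\subsection{The Picard map}

We begin with the equation in which the drift is prescribed.

\begin{lemma}\label{lem:linear}
Let $\chi\in L^k(\Omega;\R^N)$ be $\mathcal F_T$-measurable. Let $V$ be a continuous adapted process in $\R^N$ with $V_0=0$ and $\|V\|_{\var p;[0,T]}\in L^k(\Omega)$. Then there is exactly one pair $\Lambda(\chi,V):=(Y,Z)$ such that $\|Z\|_{L^2(0,T)}\in L^k(\Omega)$ and
\begin{equation}\label{e:linear}
Y_t=\chi+V_T-V_t-\int_t^TZ_r\,dW_r,\qquad t\in[0,T].
\end{equation}
The map $\Lambda$ is linear, and
\begin{equation}\label{e:linear-bound}
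\rho_t\big(|\Lambda(\chi,V)|_t\big)\lesssim\rho_t\big(|\chi|+\|V\|_{\var p;[t,T]}\big),\qquad t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
By (F2) and (F3), we have $\mathcal M_t:=\E_t[\chi+V_T]=\mathcal M_0+\int_0^tZ_r\,dW_r$ for a unique $Z$, and $\|Z\|_{L^2(0,T)}\in L^k(\Omega)$. The pair $(\mathcal M-V,Z)$ solves \eqref{e:linear}. Conversely, the stochastic integral of any solution is a martingale by (F3), so applying $\E_t$ to \eqref{e:linear} gives $Y=\mathcal M-V$. This proves uniqueness, and hence linearity.

Fix $t$ and put $\zeta:=\chi+V_T-V_t$, so that $\mathcal M_T-\mathcal M_t=\zeta-\E_t[\zeta]$. For $A\in\mathcal F_t$, apply (F3) to the integrand $\mathbf 1_A\mathbf 1_{(t,T]}Z$:
\[
\E\Big[\mathbf 1_A\big(\|\mathcal M\|_{\var p;[t,T]}+\|Z\|_{L^2(t,T)}\big)^k\Big]\lesssim\E\big[\mathbf 1_A|\zeta-\E_t[\zeta]|^k\big]\lesssim\E\big[\mathbf 1_A|\zeta|^k\big].
\]
As $A$ is arbitrary, $\rho_t(\|\mathcal M\|_{\var p;[t,T]}+\|Z\|_{L^2(t,T)})\lesssim\rho_t(\zeta)$. Since $Y=\mathcal M-V$, $Y_T=\chi$ and $|\zeta|\le|\chi|+\|V\|_{\var p;[t,T]}$, we obtain \eqref{e:linear-bound}.
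\end{proof}

For $U=(Y,Z)\in\B$, define
\[
V(U)_t:=\int_0^tf(r,Y_r,Z_r)\,dr+\int_0^tg(Y_r)\,\eta(dr,X_r),\qquad \Phi(U):=\Lambda\big(\xi,V(U)\big).
\]
Almost surely $X$ and $g(Y)$ have finite $p$-variation, so $V(U)$ exists and is continuous by Proposition~\ref{prop:young}. It is adapted because the Riemann sums are. The next proposition contains the only estimate on $\Phi$ that we need.

\begin{proposition}\label{prop:key}
The map $\Phi:\B\to\B$ is well defined, and $\|\Phi(0)\|_0\lesssim1+\|\xi\|_{L^\infty(\Omega)}$. There is a constant $0<C_*\lesssim1$ such that \eqref{e:key} holds for all $U,U'\in\B$ and all $\beta>0$.
\end{proposition}

\begin{proof}
Put $D:=V(U)-V(U')$ and $\kappa:=(1+\|U'\|_0)\|U-U'\|_\beta$, and let $0\le a\le b\le T$. By the Cauchy-Schwarz inequality, the total variation on $[a,b]$ of the $dr$-part of $D$ is at most
\[
K(b-a)\|Y-Y'\|_{\infty;[a,b]}+K(b-a)^{1/2}\|Z-Z'\|_{L^2(a,b)}.
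\]
The Young part of $D$ is bounded by Proposition~\ref{prop:young} and Lemma~\ref{lem:g}, with $h=g(Y)-g(Y')$. Since $\tau>1/2$, we get almost surely
\[
\|D\|_{\var p;[a,b]}\lesssim(b-a)^{1/2}\Big(|U-U'|_a+\|Y-Y'\|_{\infty;[a,T]}\big(1+|U'|_a+\|X\|_{\var p;[a,T]}\big)\Big).
\]
By \eqref{e:sup}, the factor $\|Y-Y'\|_{\infty;[a,T]}$ is at most the constant $e^{\beta(T-a)}\|U-U'\|_\beta$. Applying $\rho_a$ therefore gives
\begin{equation}\label{e:ab}
\rho_a\big(\|D\|_{\var p;[a,b]}\big)\lesssim(b-a)^{1/2}e^{\beta(T-a)}\kappa .
\end{equation}
Now fix $t$ and let $t_j:=(t+j/\beta)\wedge T$ for $j\ge0$. By subadditivity, the inequality $\rho_t\le\rho_{t_j}$, and \eqref{e:ab},
\begin{equation}\label{e:D}
\rho_t\big(\|D\|_{\var p;[t,T]}\big)\le\sum_{j:\,t_j<T}\rho_{t_j}\big(\|D\|_{\var p;[t_j,t_{j+1}]}\big)
\lesssim\frac{e^{\beta(T-t)}\kappa}{\sqrt\beta}\sum_{j\ge0}e^{-j}\lesssim\frac{e^{\beta(T-t)}\kappa}{\sqrt\beta}.
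\end{equation}
By Lemma~\ref{lem:linear}, $\Lambda(0,D)$ is defined and $\|\Lambda(0,D)\|_\beta\lesssim\kappa/\sqrt\beta$.

Next, Proposition~\ref{prop:young} with $h\equiv g(0)$ gives $\|V(0)\|_{\var p;[t,T]}\lesssim1+\|X\|_{\var p;[t,T]}$. By Lemma~\ref{lem:linear}, $\Phi(0)$ is defined and satisfies the stated bound. By linearity of $\Lambda$, the pair $\Phi(U)=\Phi(0)+\Lambda(0,V(U)-V(0))$ is then defined and lies in $\B$, and $\Phi(U)-\Phi(U')=\Lambda(0,D)$. This proves \eqref{e:key}.
\end{proof}

\subsection{The well-posedness}

In view of Remark~\ref{rem:same}, the following result contains \cite[Theorem~1]{SZZ}.

\begin{theorem}\label{thm:main}
Under Assumption (H), BSDE~\eqref{e:BSDE} has exactly one solution $(Y,Z)$ in $\B=\B_{p,k}(0,T)$.
\end{theorem}

\begin{proof}
By the uniqueness in Lemma~\ref{lem:linear}, the solutions in $\B$ are the fixed points of $\Phi$.

\emph{Existence.} Put $\alpha:=4C_*^2$. Inequality \eqref{e:key} with $U'=0$ and the weight $\alpha$ gives
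\[
\|\Phi(U)\|_\alpha\le\|\Phi(0)\|_\alpha+\tfrac12\|U\|_\alpha .
\]
So $\Phi$ maps the ball $\mathcal K:=\{U\in\B:\|U\|_\alpha\le2\|\Phi(0)\|_\alpha\}$ into itself. By \eqref{e:equiv}, $\mathcal K$ is complete in each of the norms $\|\cdot\|_\beta$, and its elements satisfy $\|U\|_0\le R:=2e^{\alpha T}\|\Phi(0)\|_\alpha$. Now take $\beta:=4C_*^2(1+R)^2$. By \eqref{e:key}, $\Phi$ is a contraction of $(\mathcal K,\|\cdot\|_\beta)$ with constant $1/2$, and hence has a fixed point.

\emph{Uniqueness.} If $U,U'\in\B$ are fixed points, then \eqref{e:key} with $\beta:=4C_*^2(1+\|U'\|_0)^2$ gives $\|U-U'\|_\beta\le\frac12\|U-U'\|_\beta$. Thus $U=U'$.
\end{proof}

\begin{remark}
The order of the choices is what removes the difficulty described in \cite[Remark~3.3]{SZZ}. The weight $\alpha$ does not depend on the size of any process, so $\mathcal K$ and $R$ are fixed before $\beta$ is chosen. Passing to the weight $\beta$ changes the metric on $\mathcal K$ but not the set. The bound $\|U\|_0\le R\lesssim1+\|\xi\|_{L^\infty(\Omega)}$ for the solution corresponds to \cite[Lemma~3.2]{SZZ}. It is now a consequence of the construction.
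\end{remark}

\begin{remark}
The plain Picard iteration converges on all of $[0,T]$ from every starting point $U^0\in\B$. Indeed, let $U$ be the solution, and apply \eqref{e:key} $n$ times with $\beta=n$ and with $U$ as the second argument. Together with \eqref{e:equiv}, this gives
\[
\|\Phi^n(U^0)-U\|_0\le\Big(\frac{C_*e^T(1+R)}{\sqrt n}\Big)^n\|U^0-U\|_0,\qquad n\ge1 .
\]
For drivers without a space variable, global convergence of the iteration is proved in \cite{BS}. Rates of fractional-factorial type for Picard iterations are studied in an abstract setting in \cite{WHLY}.
\end{remark}

\appendix

\section{Some classical facts}\label{app}

Besides Banach's fixed point theorem, the proof uses the following three results.

\begin{itemize}
\item[(F1)] {\it Young's theorem} (\cite{Yo}; see \cite[Theorem~1.16]{LCL} for Banach spaces). Let $E,F$ be Banach spaces, and let $q,q'\ge1$ satisfy $1/q+1/q'>1$. Let $\gamma\in C^{\var{q'}}([a,b];E)$ and $\ell\in C^{\var q}([a,b];\mathscr L(E,F))$, where $\mathscr L(E,F)$ is the space of bounded linear maps. Then $\int_a^t\ell\,d\gamma:=\lim_{|\pi|\to0}\sum_{[u,v]\in\pi}\ell_u(\gamma_v-\gamma_u)$ exists, is continuous in $t$ and additive over adjacent intervals, and
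\[
\Big\|\int_a^\cdot\ell\,d\gamma\Big\|_{\var{q'};[a,b]}\le C_{q,q'}\big(\|\ell_a\|+\|\ell\|_{\var q;[a,b]}\big)\|\gamma\|_{\var{q'};[a,b]}.
\]

\item[(F2)] {\it Martingale representation} (\cite[Chapter~V, \S3]{RY}). Every $(\mathcal F_t)$-martingale $\mathcal M$ in $\R^N$ has a continuous version of the form $\mathcal M_0+\int_0^\cdot Z_r\,dW_r$, where $Z$ is progressively measurable and $\|Z\|_{L^2(0,T)}<\infty$ a.s. The process $Z$ is unique up to $dt\otimes d\mathbb P$-null sets.

\smallskip
\item[(F3)] {\it Martingale inequalities.} Let $Z$ be progressively measurable with $\|Z\|_{L^2(0,T)}<\infty$ a.s., and let $\mathcal M=\int_0^\cdot Z_r\,dW_r$. If $\|Z\|_{L^2(0,T)}\in L^k(\Omega)$, then $\mathcal M$ is a martingale. Whenever $\mathcal M$ is a martingale, we have for $p>2$ and $k>1$
\[
\E\Big[\big(\|\mathcal M\|_{\var p;[0,T]}+\|Z\|_{L^2(0,T)}\big)^k\Big]\le C_{p,k,N}\,\E\big[|\mathcal M_T|^k\big].
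\]
This combines the inequalities of Doob and Burkholder-Davis-Gundy \cite[Chapters~II and~IV]{RY} with L\'epingle's $p$-variation inequality (\cite{Le}; see also \cite[Theorem~14.12]{FV}).
\end{itemize}

We close with the routine verification of completeness.

\begin{lemma}\label{lem:complete}
$(\B,\|\cdot\|_0)$ is a Banach space.
\end{lemma}

\begin{proof}
It suffices to show that $\sum_nU^n$ converges in $\B$ whenever the pairs $U^n=(Y^n,Z^n)$ satisfy $\sum_n\|U^n\|_0<\infty$. In that case $\rho_0(\sum_n|U^n|_0)<\infty$, so $\sum_n|U^n|_0<\infty$ a.s. Hence $\sum_nY^n$ converges uniformly on $[0,T]$ a.s., and $\sum_nZ^n$ converges absolutely $dt\otimes d\mathbb P$-a.e. The two sums define a pair $U$, and $|U-\sum_{n\le m}U^n|_t\le\sum_{n>m}|U^n|_t$ by Minkowski's inequality. Applying $\rho_t$ and taking the supremum over $t$ gives $\|U-\sum_{n\le m}U^n\|_0\le\sum_{n>m}\|U^n\|_0$, which tends to $0$ as $m\to\infty$.
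\end{proof}

\end{document}
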